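\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\BZ}{\mathbb Z}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BP}{\mathbb P}
\newcommand{\BA}{\mathbb A}
\newcommand{\scr}{\mathscr}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tp}{{\mathsf t}}

\title[Almost All Binary Forms Fail to Represent a Square at Moderate Height]{Almost All Binary Forms Fail to Represent a Square\\ at Points of Moderate Height}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In each fixed degree $N\geq 5$, it is expected that $y^2=F(x,z)$ has no nontrivial primitive integer solution for $100\%$ of integral binary forms $F$. We prove this for solutions whose height is bounded by an exponentially large power of the height of $F$. Let $N\geq 6$, and fix the leading coefficient (which may be a square) if $N$ is odd. For any $\alpha<2^N/(36N)$, we show that $100\%$ of forms of height at most $H$ have no nontrivial solution of height at most $H^\alpha$. For monic odd-degree hyperelliptic curves, the exponent obtained by Laga and Thorne is less than $1$. We then remove the restriction on $\alpha$ for the family of all odd-degree hyperelliptic curves of any given genus at least $2$: when these are ordered by a suitable weighted height, for \emph{every} $\alpha$, $100\%$ of them have no affine rational point of height at most $H^\alpha$. The proofs apply the determinant method to families of \'etale coverings.
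\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a separable integral binary form of degree $N\geq 5$. A \emph{primitive solution} to $y^2=F(x,z)$ is an integer solution $P=(x_0,y_0,z_0)$ with $\gcd(x_0,z_0)=1$, and its \emph{height} is $H(P)=\max\{|x_0|,|z_0|\}$. The set of primitive solutions is finite, by Faltings~\cite{Fa} for even $N$ and by Darmon and Granville~\cite{DG} for odd $N$. When $N$ is large, this set is usually empty. For even $N$, Bhargava~\cite{Bh} bounded the density of soluble equations by $o(2^{-N/2})$. For large odd $N$, Swaminathan~\cite{Sw} showed that over $74.9\%$ of the equations with a given leading coefficient $f_0\notin\pm\BZ^2$ are insoluble. He left open the case $f_0\in\pm\BZ^2$, in which there is a trivial solution with $z_0=0$. Poonen and Stoll~\cite{PS} showed that most monic hyperelliptic curves of large odd degree have no affine rational point.

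For a fixed $N$, each of these theorems leaves a positive proportion of equations undecided. The true proportion with a nontrivial solution is expected to be $0$ (see, e.g.,~\cite[\S1]{BG} and~\cite[Remark~10.11]{PS}). Toward this expectation, Laga and Thorne~\cite{LT1} proved that $100\%$ of monic odd-degree hyperelliptic curves of height at most $H$ have no affine rational point of height at most $H^{1-2/N-\varepsilon}$, in the normalization used below. In~\cite{LT2}, they obtained bounds of the same kind in even degree. The purpose of this paper is to exclude far larger solutions. In the families of Bhargava and Swaminathan we reach an exponent that grows exponentially with $N$, and for odd-degree hyperelliptic curves with varying leading coefficient we reach every exponent.

\subsection{Main Results}
Write $F=\sum_{i=0}^N f_ix^{N-i}z^i$. We let $\scr F$ denote one of the following families.
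\begin{itemize}
\item If $N$ is even, $\scr F$ consists of all integral forms of degree $N$, and $H(F)=\max_i|f_i|$. Every primitive solution is called \emph{nontrivial}.
\item If $N$ is odd, $\scr F$ consists of the integral forms of degree $N$ with a fixed leading coefficient $f_0\neq0$, and $H(F)=\max_{i\geq1}|f_0^{i-1}f_i|^{N/i}$. A primitive solution is \emph{nontrivial} if $z_0\neq0$.
\end{itemize}
These are the orderings used in~\cite{Bh} and~\cite{Sw}.

\begin{theorem}\label{thm-main}
Let $N\geq6$, and let $\alpha<2^N/(36N)$. There exists $\eta>0$ such that, among the forms $F\in\scr F$ with $H(F)\leq H$, the proportion for which $y^2=F(x,z)$ has a nontrivial primitive solution of height at most $H^\alpha$ is $O(H^{-\eta})$.
\end{theorem}

No condition is imposed on $f_0$. Taking $f_0=1$ and $z_0$ a square, we obtain the same statement for affine rational points on monic odd-degree hyperelliptic curves; see Table~\ref{tab}. Note that once $\alpha>(N+1)/2$, there are more candidate pairs $(x_0,z_0)$ than there are forms. Such exponents are out of reach of arguments that bound the number of forms through each point separately.

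\begin{table}[ht]
\centering
\caption{The supremum of the admissible exponents $\alpha$ (rounded down) for monic hyperelliptic curves of odd degree $N$.}\label{tab}
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$N$ & $9$ & $11$ & $15$ & $21$ & $31$\\ \hline
Laga--Thorne~\cite{LT1} & $0.77$ & $0.81$ & $0.86$ & $0.90$ & $0.93$\\ \hline
Theorem~\ref{thm-main} & $1.58$ & $5.17$ & $60.6$ & $2774$ & $1.9\cdot10^6$\\ \hline
\end{tabular}
\end{table}

Our second result has no restriction on the exponent and holds in every genus at least $2$. For $\mu\geq0$, order \emph{all} integral forms of odd degree $N$ with $f_0\neq0$ by the weighted height
\[
H_\mu(F)=\max_{0\leq i\leq N}|f_i|^{1/(1+i\mu)}.
\]
A typical form of height $Z$ then has leading coefficient of size $Z$ and roots of size $Z^\mu$.

\begin{theorem}\label{thm-all}
Let $N\geq5$ be odd, and let $\mu$ be sufficiently large in terms of $N$ alone. Then for every $\alpha>0$, when forms $F$ of degree $N$ are ordered by $H_\mu$, $100\%$ of the hyperelliptic curves $y^2=F(x,1)$ have no affine rational point whose $x$-coordinate has height at most $H_\mu(F)^\alpha$.
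\end{theorem}

It is conjectured that the heights of rational points on these curves are bounded by some power of the height of the curve; this would follow from Vojta's conjecture~\cite{Ih}. By Theorem~\ref{thm-all}, any such bound, however large its exponent, would imply that $100\%$ of the curves in this ordering have exactly one rational point.

We do not prove the full expectation: neither theorem excludes solutions of super-polynomial height. Also, the proof of Theorem~\ref{thm-all} uses the prime factors of $f_0$, and it requires $f_0$ to be small compared with the other coefficients. It therefore covers neither the monic family nor the case $\mu=0$.

\subsection{Method of Proof}
A primitive solution lifts to a rational point on a covering curve of degree $2^{N-2}$ in $\BP^{N-1}$. The determinant method of Bombieri--Pila~\cite{BP} and Heath-Brown~\cite{HB} becomes stronger as the degree grows. The idea of passing to an \'etale covering for this reason appears in the work of Heath-Brown and Testa~\cite{HBT} and of Ellenberg, Lawrence, and Venkatesh~\cite{ELV}, where the points lift to finitely many twists of one covering. Here the twist changes with $F$. However, by the orbit constructions of~\cite{Bh} and~\cite{Sw}, the twists are indexed by the lattice points of a vector space $V$, and a cube in $V$ with about as many points as there are forms accounts for almost all of them. We may therefore apply the determinant method to the surfaces swept out by the covering curves over lines in $V$.

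In \S\ref{sec-prelim}, we define $V$ and the covering curves, and in \S\ref{sec-constr}, we lift solutions to them. In \S\ref{sec-det}, we prove a general result, Theorem~\ref{thm-det}, on rational points in families of curves of large degree. In \S\ref{sec-main}, we combine it with reduction theory to prove Theorem~\ref{thm-main}.

In \S\ref{sec-all}, we prove Theorem~\ref{thm-all}. Following Poonen and Stoll~\cite{PS}, we divide a rational point by $2$ in the Jacobian as often as possible.
\begin{itemize}
\item If this can be done many times, the point lifts to an \emph{untwisted} covering of arbitrarily large degree, and Theorem~\ref{thm-det} applies with an arbitrarily large exponent.
\item If not, we obtain a nontrivial $2$-Selmer element that is constrained at a positive proportion of the primes dividing $f_0$, and we show that such elements are rare.
\end{itemize}

\section{Algebraic Preliminaries}\label{sec-prelim}

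In this section, we introduce the representations and the covering curves, and we determine the rational points on the generic covering curves. Throughout, $N\geq5$ and $n=\lfloor N/2\rfloor$.

\subsection{Two Representations}
If $N$ is even, let $V$ be the space of pairs $(A,B)$ of symmetric $N\times N$ matrices, and let $G=\operatorname{SL}_N$. If $N$ is odd, let $A_0$ be the matrix with $1$'s on the antidiagonal and $0$'s elsewhere. In this case, let $V$ be the space of pairs $(A_0,B)$ with $B$ symmetric, the coordinates being the entries of $B$, and let $G=\{g\in\operatorname{SL}_N:gA_0g^\tp=A_0\}$. In both cases $G$ acts by $g\cdot(A,B)=(gAg^\tp,gBg^\tp)$.

Put $k=\dim V$, so $k=N(N+1)$ or $N(N+1)/2$ respectively. In both cases,
\begin{equation}\label{eq-count}
\#\{F\in\scr F:H(F)\leq X^N\}\asymp X^k.
\end{equation}
The \emph{invariant} of $(A,B)$ is $\varphi(x)=(-1)^n\det(xA-B)$. The pair is \emph{separable} if $\varphi$ has $N$ distinct roots. It is then simultaneously diagonalizable over an algebraic closure, so its stabilizer has order at most $2^N$. For odd $N$, a pair in $V(\BQ)$ is \emph{distinguished} if $A_0$ and $B$ have a common isotropic subspace of dimension $n$ over $\BQ$.

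For odd $N$, we attach to a form $F$ the monic polynomial
\begin{equation}\label{eq-monic}
f(x)=f_0^{-1}F(x,f_0)=x^N+c_1x^{N-1}+\dots+c_N,\qquad c_i=f_0^{i-1}f_i.
\end{equation}
For any separable monic $f$ over a field $L$, we write $K=L[x]/(f)$ and let $\vartheta\in K$ be the image of $x$.

\subsection{The Covering Curves}
Let $(A,B)$ be a separable pair over a field of characteristic $0$. For a column vector $w$, put
\[
\psi_w(x)=\varphi(x)\cdot w^\tp(xA-B)^{-1}w.
\]
This is a polynomial of degree at most $N-1$ in $x$. It is unchanged when $(A,B)$ and $w$ are replaced by $g\cdot(A,B)$ and $gw$ with $g\in G$. Define
\[
D_{A,B}=\{w:\deg\psi_w\leq1\}\subset\BP^{N-1}.
\]
For a separable monic $f$ of odd degree $N$, define also
\[
D_f=\{\gamma:\gamma^2\in\langle1,\vartheta\rangle\}\subset\BP(K)=\BP^{N-1},
\]
where the coordinates of $\gamma$ are $\Tr(\gamma\vartheta^j)$ for $0\leq j<N$. Each of these schemes is cut out by $N-2$ quadrics.

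\begin{lemma}\label{lem-geom}
The schemes $D_{A,B}$ and $D_f$ are smooth, geometrically integral curves of degree $2^{N-2}$ and genus at least $2$. The geometric isomorphism class of the curve determines the set of roots of $\varphi$ $($resp., $f)$ modulo $\operatorname{PGL}_2$, up to finitely many possibilities.
\end{lemma}

\begin{proof}
Work over an algebraic closure, and let $\theta_i$ be the roots. We may take $A$ to be the identity and $B=\operatorname{diag}(\theta_i)$, so that $\psi_w(\theta_i)=\varphi'(\theta_i)w_i^2$. Thus $D_{A,B}$ is the preimage, under the coordinatewise squaring map, of the line consisting of the points $(\ell(\theta_i)/\varphi'(\theta_i))_i$ with $\deg\ell\leq1$. The same holds for $D_f$ with the line $(\ell(\theta_i))_i$.

This line meets the coordinate hyperplanes in $N$ distinct points, so its preimage is a smooth complete intersection curve. It is therefore connected, of degree $2^{N-2}$ and genus $1+2^{N-3}(N-4)$. It is a Galois cover of the line branched at the $\theta_i$, and the last claim follows because its automorphism group is finite.
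\end{proof}

\subsection{Generic Points}
We say that a curve over $\BQ(s_1,\dots,s_k)$ \emph{varies with $s_i$} if it is not isotrivial over the field generated by the other variables.

\begin{lemma}\label{lem-generic}
\leavevmode
\begin{enumerate}
\item[(a)] The generic curve $D_{A,B}$ varies with some coordinate of $V$, and it has no point over the function field $\BQ(V)$.
\item[(b)] Let $N$ be odd, and let $f$ be the generic monic polynomial over $L=\BQ(c_1,\dots,c_N)$. The curves $D_f$ and $y^2=f(x)$ vary with $c_N$. If $u,v\in L$ and $u-v\vartheta$ is a square in $K$, then $v=0$. In particular, $D_f(L)=\{[1]\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Every set of $N$ distinct complex numbers occurs as the set of roots of $\varphi$, so the first claim follows from Lemma~\ref{lem-geom}. Expanding $(xA-B)^{-1}$ in powers of $1/x$ shows that $w^\tp A^{-1}BA^{-1}w$ vanishes on $D_{A,B}$. Hence $D_{A,B}(\BR)=\varnothing$ when $B$ is real and definite. Such pairs are Zariski dense in $V$, so there is no rational section.

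(b) As $c_N$ varies, two roots of $f$ can be made to collide while the others stay apart. Some cross-ratio of the roots is therefore nonconstant, and both curves vary with $c_N$.

Suppose that $v\neq0$, and regard $x=u/v$ as a symmetric function of the roots $\theta_i$. Each $v(x-\theta_i)$ is a square in $\BC(\theta_1,\dots,\theta_N)$, and so is $\prod_{i\leq4}(x-\theta_i)$. Since $N\geq5$, this gives a map from the $\theta_N$-line to a curve of genus $1$ over $\BC(\theta_1,\dots,\theta_{N-1})$. So $x$ does not depend on $\theta_N$, and by symmetry it is constant. But then $(x-\theta_1)(x-\theta_2)$ is not a square, a contradiction. Finally, $\gamma^2\in L$ forces $\gamma\in L$, as $[K:L]$ is odd.
\end{proof}

\section{Construction of a Point on a Covering Curve from a Primitive Solution}\label{sec-constr}

In this section, we prove the following proposition. The orbits in it are, in substance, those of Bhargava~\cite{Bh} (who used a parametrization of Wood~\cite{Wo}) and of Swaminathan~\cite{Sw} (who extended work of Simon~\cite{Sim}). We give direct constructions because we need to keep track of the vector $w$.

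\begin{proposition}\label{prop-constr}
There is an integer $q\geq1$, depending only on $\scr F$, with the following property. Let $F\in\scr F$ be irreducible, and let $P$ be a nontrivial primitive solution.
\begin{enumerate}
\item[(a)] There exist $(A,B)\in q^{-1}V(\BZ)$ and a nonzero $w\in q^{-1}\BZ^N$ such that $\psi_w$ has degree at most $1$ and coefficients $O(H(P))$. The invariant of $(A,B)$ is $F(x,1)$ if $N$ is even, and is the polynomial $f$ of~\eqref{eq-monic} if $N$ is odd.
\item[(b)] If $N$ is odd and this pair is distinguished, then there exists $\gamma\in K$ with $\gamma^2=u'-v'\vartheta$, where $u',v'$ are integers of size $O(H(P))$ and $v'\neq0$.
\end{enumerate}
\end{proposition}

\subsection{Even Degree}
Let $\ell=z_0x-x_0z$, and choose an integral linear form $m$ with $m(x_0,z_0)=1$. Then $\ell$ and $m$ form a $\BZ$-basis of the linear forms, and $F=y_0^2m^N+\ell F_1$ for an integral form $F_1$ of degree $2n-1$.

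Let $M_1$ be the $(n-1)\times(n+1)$ matrix whose $i^{\mathrm{th}}$ row has $\ell$ in column $i$, has $-m$ in column $i+1$, and is otherwise zero. Its kernel over $\BQ(x,z)$ is spanned by
\[
\kappa=(m^{n-1},\ell m^{n-2},\dots,\ell^{n-1},0)^\tp\quad\text{and}\quad\kappa'=(0,\dots,0,1)^\tp.
\]
Choose integral linear forms $\lambda_i$ with $\sum_{i\leq n}\lambda_i\kappa_i^2=F_1$. Let $M_2$ be the symmetric matrix with diagonal $(\lambda_1,\dots,\lambda_n,-\ell)$ whose only other nonzero entries are $y_0m$ in positions $(1,n+1)$ and $(n+1,1)$. Define $(A,B)\in V(\BZ)$ and $\Gamma$ by
\[
xA-zB=M=\begin{bmatrix}0&M_1\\ M_1^\tp&M_2\end{bmatrix},\qquad
\Gamma=\begin{bmatrix}F_1&y_0m^n\\ y_0m^n&-\ell\end{bmatrix}.
\]
Thus $\Gamma$ is the Gram matrix of $M_2$ on $\kappa,\kappa'$, and $\det\Gamma=-F$.

Replacing the first basis vector of $\BQ(x,z)^{n+1}$ by $\kappa$ is a change of basis of determinant $m^{n-1}$, and columns $2,\dots,n$ of $M_1$ have determinant $(-m)^{n-1}$. It follows that $\det M=(-1)^{n-1}\det\Gamma=(-1)^nF$.

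Now choose $w'\in\BZ^{n+1}$ with $\kappa^\tp w'=z^{n-1}$ and $\kappa'^\tp w'=0$, and put $w=(0,w')$. The second block of $M^{-1}w$ lies in the kernel of $M_1$, and solving for it gives
\[
w^\tp M^{-1}w=(z^{n-1},0)\,\Gamma^{-1}(z^{n-1},0)^\tp=\ell z^{N-2}/F.
\]
Hence $\psi_w(x)=z_0x-x_0$, which proves part (a) for even $N$.

\subsection{Odd Degree}
Write $(f_0x_0,z_0)=d\cdot(u,v)$ with $d>0$ and $\gcd(u,v)=1$, so that $d\mid f_0$ and $v\neq0$. Let $\delta=u-v\vartheta$. We have $d^N\operatorname{N}(\delta)=f_0^{N-1}y_0^2$, so $\operatorname{N}(\delta)=cy^2$ for positive integers $c\mid f_0$ and $y$. The ring $\BZ[\vartheta]/(\delta)$ is a finite quotient of $\BZ[1/v]$, so it is $\BZ/cy^2\BZ$. The ideal $I=(cy,\delta)$ therefore has index $cy$ and satisfies $I^2\subset(\delta)$.

Recall Euler's formula: $\Tr(\xi/f'(\vartheta))$ is the coefficient of $\vartheta^{N-1}$ in $\xi$. It shows that the pairing
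\[
\langle\xi,\xi'\rangle=\Tr\bigl(\xi\xi'/(\delta f'(\vartheta))\bigr)
\]
is integral on $I$ with determinant $\pm c$. It also shows that $\delta,\delta\vartheta,\dots,\delta\vartheta^{n-1}$ span an isotropic subspace. So in a suitable $\BQ$-basis of $K$, the Gram matrix is $\lambda A_0$ for some $\lambda\in\BQ^\times$. There are finitely many integral lattices of given rank and determinant. We may thus arrange that $\lambda$ lies in a finite set and that $q_0\BZ^N\subset I\subset q_0^{-1}\BZ^N$, where this set and $q_0$ depend only on $\scr F$.

Let $T$ be the matrix of multiplication by $\vartheta$, and put $B=A_0T$, $w=A_0\delta$, and $q=q_0^2$. Then $(A_0,B)\in q^{-1}V(\BZ)$ has invariant $f$, and by partial fractions,
\[
w^\tp(xA_0-B)^{-1}w=\lambda^{-1}\Tr\frac{\delta}{(x-\vartheta)f'(\vartheta)}=\lambda^{-1}\,\frac{u-vx}{f(x)}.
\]
This proves part (a) for odd $N$.

\subsection{Distinguished Pairs}
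If the pair just constructed is distinguished, there is an $n$-dimensional subspace $U\subset K$ with $U+\vartheta U\subset U^\perp$. Let $U_j$ be the space of $\xi$ such that $\xi,\vartheta\xi,\dots,\vartheta^j\xi\in U$. Then $U_{j+1}$ is the kernel of the map $\vartheta^{j+1}\colon U_j\to U^\perp/U$, whose target has dimension $1$. So $U_{n-1}$ contains some $\gamma\neq0$.

We have $\langle\gamma,\vartheta^j\gamma\rangle=0$ for $0\leq j\leq N-2$, so $\gamma^2/\delta\in\BQ^\times$ by Euler's formula. Taking norms, and using that $N$ is odd, we may rescale $\gamma$ so that $\gamma^2=c\delta$. This proves part (b). \qed

\section{Rational Points in Families of Curves of Large Degree}\label{sec-det}

In this section, we prove the following theorem. The height of a point of $\BP^r(\BQ)$ is the largest absolute value of its coprime integer coordinates. The fibers $D_s$ are defined for $s$ in a dense open subset of $\BA^k$, and the remaining $s$ are counted as exceptions.

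\begin{theorem}\label{thm-det}
Let $0<\beta<1/18$ and $\sigma\geq1$. There exists $\eta=\eta(\beta,\sigma)\in(0,1)$ with the following property. Let $L=\BQ(s_1,\dots,s_k)$, and let $D\subset\BP^r_L$ be a smooth, geometrically integral curve of degree $\Delta$ and genus at least $2$ that varies with $s_k$. Consider the points $s\in\BZ^k$ with $|s_i|\leq R_i$, where $R_k=R\geq2$ and $R^{1/\sigma}\leq R_i\leq R^\sigma$. For all but a proportion $O_{D,\beta,\sigma}(R^{-\eta})$ of these $s$, every point of $D_s(\BQ)$ of height at most $R^{\beta\Delta}$ is the specialization of a point of $D(L)$.
\end{theorem}

We use two quantitative forms of Hilbert's irreducibility theorem.
\begin{itemize}
\item[(H1)] A thin subset of $\BQ^k$ contains a proportion $O(S^{-1/2}\log S)$ of the integer points of any box whose sides all have length at least $S\geq2$ (Cohen; see~\cite[\S13]{Se}).
\item[(H2)] Let $\Pi\in\BZ[s,u]$ be irreducible over $\BQ$, of total degree at most $d$, and of degree at least $2$ in $u$. Let $\|\Pi\|$ be the largest absolute value of a coefficient. Then $\Pi(s,\cdot)$ has a rational root for $O_{d,\varepsilon}(\|\Pi\|^\varepsilon S^{1/2+\varepsilon})$ integers $|s|\leq S$ (see~\cite{Wa} or~\cite[Theorem~1.1]{PaS}).
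\end{itemize}
We apply (H1) as follows. If $M\to\BA^k_\BQ$ is of finite type with finite generic fiber, then for $s$ outside a thin set, every rational point of $M_s$ is the specialization of a rational point of the generic fiber.

\begin{proof}[Proof of Theorem~\ref{thm-det}]
Implied constants may depend on $D$, $\beta$, and $\sigma$, and we assume that $R$ is large. A general linear projection defined over $\BQ$ maps $D$ birationally onto a plane curve $\Phi=0$ of degree $\Delta$, where $\Phi\in\BZ[s_1,\dots,s_k][\xi_0,\xi_1,\xi_2]$. The projection multiplies heights by at most a constant, which we absorb by slightly increasing $\beta$. Fix $\tau$ with
\begin{equation}\label{eq-tau}
\tfrac34\sqrt{2\beta}<\tau<\tfrac14.
\end{equation}
Write $a=(s_1,\dots,s_{k-1})$ and $t=s_k$. For $a$ outside a proper closed subset, the specialization $\Phi_a(t;\xi)$ is absolutely irreducible of degree $\Delta$ over $\BQ(t)$. Fix such an $a$ in the box; all estimates below are uniform in $a$. Let $\scr S$ be the set of pairs $(t,\xi)$ such that $t$ is an integer with $|t|\leq R$ and $\xi$ is a nonsingular rational point of $\Phi_a(t;\cdot)=0$ of height at most $R^{\beta\Delta}$. We write $\xi$ in coprime integer coordinates.

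\medskip
\noindent\emph{Step 1: Residue classes.} At each element of $\scr S$, some $\partial\Phi_a/\partial\xi_j$ is a nonzero integer of size $R^{O(1)}$. So there is a set of $O(1)$ primes $p\in[R^\tau,2R^\tau]$ such that each element of $\scr S$ reduces to a nonsingular point of its fiber modulo one of them. Sort the elements according to this prime, the class of $t$ modulo $p^2$, and the reduction of $\xi$ in $\BP^2(\BF_p)$. A plane curve of degree $\Delta$ over $\BF_p$ has $O(p)$ points, so there are $O(p^3)$ classes for each $p$.

Fix a nonempty class. After permuting coordinates, we may assume by Euler's identity that $\xi_0$ and $\partial\Phi_a/\partial\xi_2$ are units at $p$. Put $u_j=\xi_j/\xi_0$, and let $(t^0,u_1^0,u_2^0)$ be one element of the class. By Hensel's lemma, $u_2$ is given throughout the class by a single power series over $\BZ_p$ in the quantities $t-t^0\in p^2\BZ_p$ and $u_1-u_1^0\in p\BZ_p$.

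\medskip
\noindent\emph{Step 2: The determinant.} Let $d$ be a large integer. There are $\Delta d+O(1)$ monomials $\xi^\nu$ of degree $d$ that are not divisible by the lexicographically leading monomial of $\Phi_a$ over $\BQ(t)$. Consider the functions $t^i\xi^\nu$ with $0\leq i<2\beta\Delta d$. Their number is $b\sim2\beta\Delta^2d^2$ as $d\to\infty$, and no nonzero linear combination of them is divisible by $\Phi_a$ in $\BQ(t)[\xi]$.

Evaluate these functions at any $b$ elements of the class. The resulting determinant is an integer of absolute value at most
\[
b!\,R^{2\beta\Delta db}=b!\,R^{(\sqrt{2\beta}+o(1))b^{3/2}},
\]
where $o(1)$ refers to $d\to\infty$.

On the other hand, divide each row by the unit $\xi_0^d$, and expand the entries as power series. The determinant becomes a $\BZ_p$-linear combination of determinants whose columns are the values of $b$ distinct monomials $(t-t^0)^i(u_1-u_1^0)^j$. Such a column is divisible by $p^{2i+j}$, and the $l^{\mathrm{th}}$ smallest of the numbers $2i+j$ is $2\sqrt l+O(1)$. The $p$-adic valuation of our determinant is thus at least $(\frac43+o(1))b^{3/2}$.

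By~\eqref{eq-tau}, we may fix $d$ so large that all these determinants vanish once $R$ is large. By Cramer's rule, there is a nonzero combination $\Psi$ of the $t^i\xi^\nu$, with integer coefficients of size $R^{O(1)}$, that vanishes on the whole class.

\medskip
\noindent\emph{Step 3: Elimination.} Set $\xi_0=1$. Then $\Phi_a$ and $\Psi$ are coprime in $\BQ(t)[u_1,u_2]$. Their two resultants are nonzero polynomials $\Pi_j\in\BZ[t,u_j]$, for $j=1,2$, that vanish on the class. The irreducible factors of $\Pi_j$ have degree $O(1)$ and coefficients of size $R^{O(1)}$.

The factors of degree $0$ in $u_j$ account for $O(1)$ values of $t$. Substituting $t=t^0+p^2t'$ and applying (H2), we see that the factors of degree at least $2$ in $u_j$ account for $O(R^{1/2+\varepsilon}/p)$ values of $t$. Apart from $O(1)$ further values of $t$, the remaining elements of the class satisfy $(u_1,u_2)=(u_1(t),u_2(t))$ for one of $O(1)$ pairs of rational functions of degree $O(1)$. Such a pair either satisfies $\Phi_a=0$ identically or does so for only $O(1)$ values of $t$.

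Summing over the classes, we conclude the following. For all but $O(R^{1/2+2\tau+\varepsilon})$ values of $t$, each $(t,\xi)\in\scr S$ is the specialization of a $\BQ(t)$-point of $\Phi_a=0$ of degree at most $d'$, where $d'$ is independent of $a$ and $R$. Note that $\frac12+2\tau<1$.

\medskip
\noindent\emph{Step 4: Sections.} As $a$ varies, the points of degree at most $d'$ are parametrized by a scheme of finite type over $\BA^{k-1}_\BQ$: they are the coprime triples of polynomials $\xi(t)$ of degree at most $d'$, up to scaling, with $\Phi_a(t;\xi(t))=0$. Since $D$ varies with $t$, the Manin--Grauert theorem (the Mordell conjecture over function fields~\cite{Gr}) shows that the geometric generic fiber of this scheme is finite. So for $a$ outside a thin set, the points found in Step 3 are specializations of $L$-points of $\Phi=0$.

Let $M\subset D$ be the finite $L$-scheme lying over these $L$-points and over the singular points of $\Phi=0$. We have shown that, outside the exceptional sets, every point of $D_s(\BQ)$ in the given range of heights lies in $M_s$. After removing one more thin set of $s$, each point of $M_s(\BQ)$ comes from $D(L)$. By (H1), the theorem holds for any $\eta<\min\{\frac12-2\tau,\frac1{2\sigma}\}$.
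\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sec-main}

\subsection{Outline of the Proof}
Put $H=X^N$. In Step (A), we move the pair given by Proposition~\ref{prop-constr} into a skew box in $V$. In Step (B), we show that the very skew boxes contribute little, apart from distinguished pairs. These two steps are a variant of the cusp estimates of~\cite{Bh} and~\cite[\S10]{BG}; they are valid for all $N\geq5$ and are used again in \S\ref{sec-all}. In Step (C), we apply Theorem~\ref{thm-det} to the remaining pairs.

\subsection{Step (A): Reduction Theory}\label{sec-red}
Let $(A,B)\in V(\BR)$ be separable with roots $\theta_i$, and put $a=|\det A|^{1/N}$. Decompose $\BR^N$ into the real lines and planes stable under $A^{-1}B$. In suitable coordinates, the two quadratic forms become direct sums of the blocks
\[
\pm a\,(\xi^2,\theta_i\xi^2)\quad(\xi\in\BR)\qquad\text{and}\qquad a\,(\operatorname{Re}\zeta^2,\operatorname{Re}\theta_i\zeta^2)\quad(\zeta\in\BC).
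\]
This change of coordinates has determinant $\pm1$. Composing it with a matrix from a fixed finite set, we can make its determinant $1$ and, for odd $N$, turn the first form back into $A_0$. Thus $(A,B)=g\cdot(A_*,B_*)$, where $g\in G(\BR)$ and the entries of $A_*,B_*$ are $O(a\max_i\{1,|\theta_i|\})$. For a real vector $w$, comparing the residues of $w^\tp(xA-B)^{-1}w$ at the $\theta_i$ gives
\begin{equation}\label{eq-w}
\|g^{-1}w\|^2\ll a\max_i|\psi_w(\theta_i)/\varphi'(\theta_i)|.
\end{equation}

Let $\scr T$ be the set of matrices $t=\operatorname{diag}(t_1,\dots,t_N)\in G(\BR)$ such that $t_1\leq\dots\leq t_N$ are integer powers of $2$. Thus $\prod t_i=1$, and $t_it_{N+1-i}=1$ if $N$ is odd. The theory of Siegel sets (see~\cite{Bo} and~\cite[\S9]{BG}) gives a compact set $\Omega$ with $G(\BR)=G(\BZ)\scr T\Omega$. Let $\rho(t)$ be the product of the values $\chi(t)\geq1$ of the roots $\chi$ of the lower triangular unipotent subgroup of $G$. Explicitly,
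\[
\rho(t)=\prod_{i<j}\frac{t_j}{t_i}\quad(N\text{ even}),\qquad\rho(t)=\prod_{i<j,\ i+j\leq N}\frac1{t_it_j}\quad(N\text{ odd}).
\]
For $Y\geq2$, let $\scr B(t)$ be the set of pairs in $q^{-1}V(\BZ)$ whose coordinates in position $(i,j)$ have absolute value at most $q^{-1}Yt_it_j$.

Suppose that $(A,B)\in q^{-1}V(\BZ)$, and that $Y$ is a sufficiently large constant multiple of a bound for the entries of $A_*,B_*$. After translating by $G(\BZ)$, we have $g\in t\Omega$ for some $t\in\scr T$. We choose one such $t$ for each orbit and call it the \emph{shape} of the orbit.

\begin{lemma}\label{lem-unfold}
An orbit of shape $t$ has $\gg\rho(t)$ elements in $\scr B(t)$.
\end{lemma}

\begin{proof}
Let $u_\chi$ denote the root subgroups. Consider the ordered products $u=\prod_\chi u_\chi(2m_\chi)$, where the $m_\chi$ are integers with $0\leq m_\chi\leq\chi(t)$. These are at least $\rho(t)$ distinct elements of $G(\BZ)$, and $t^{-1}ut$ is bounded. Hence $ug\cdot(A_*,B_*)\in\scr B(t)$. Since the stabilizer has order at most $2^N$, the lemma follows.
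\end{proof}

\subsection{Step (B): Bounding the Cusp}

\begin{lemma}\label{lem-cusp}
Suppose that $\scr B(t)$ contains a separable pair, which is not distinguished if $N$ is odd. Then $t$ lies in a set of size $O((\log Y)^N)$, and
\[
\#\scr B(t)\ll Y^k\rho(t)\bigl((t_1/t_N)^{1/2}+Y^{-1/2}\bigr).
\]
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{eq-block}
Yt_it_{N-i}\geq1\qquad(1\leq i<N).
\end{equation}
If this fails for some $i\leq N/2$, then both matrices vanish on their upper left $i\times(N-i)$ blocks. So $\det(xA-zB)$ is divisible by the square of its upper right $i\times i$ minor, contrary to separability. Multiplying the inequalities~\eqref{eq-block} gives $t_N^2\leq Y^{N-1}$, which proves the first assertion.

Put $e_{ij}=\max\{1,(Yt_it_j)^{-1}\}$. By~\eqref{eq-block}, we have $e_{ij}=1$ if $i+j\geq N$, and $e_{ij}\leq t_{N-i}/t_j$ if $i+j<N$. Note also that $\prod_{i\leq j}t_it_j=1$.

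\medskip
\noindent\emph{Case 1: $N$ is even.} Here
\[
\#\scr B(t)\ll Y^k\prod_{i\leq j}e_{ij}^2=Y^k\prod_{i+j<N}e_{ij}\prod_{i<n}e_{ii},
\]
where the first product on the right is over ordered pairs. Put $r_{ij}=e_{ij}t_j/t_{N-i}\leq1$. The map $(i,j)\mapsto(j,N-i)$ is a bijection onto the pairs $(j,l)$ with $j<l<N$, and $e_{ii}\leq t_N/t_i$. Therefore
\[
\frac{\#\scr B(t)}{Y^k\rho(t)}\ll\prod_{i+j<N}r_{ij}\prod_{n\leq i<N}\frac{t_i}{t_N}\leq r_{n1}\frac{t_n}{t_N}.
\]
Since $e_{n1}=e_{1n}\leq t_N/t_n$, we have $r_{n1}\leq\min\{1,t_1t_N/t_n^2\}\leq(t_1t_N)^{1/2}/t_n$. This gives the bound.

\medskip
\noindent\emph{Case 2: $N$ is odd.} The map $(i,j)\mapsto(i,j+1)$ is a bijection from the pairs with $i\leq j$ and $i+j<N$ to the pairs that occur in $\rho(t)$. Since $t_{N-j}=1/t_{j+1}$, we get
\[
\frac{\#\scr B(t)}{Y^k\rho(t)}\ll\prod_{i\leq j,\ i+j<N}\max\Bigl\{t_it_{j+1},\frac1{Yt_jt_{N-j}}\Bigr\}.
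\]
Each factor is at most $1$, and the factor with $(i,j)=(1,n)$ is $\max\{t_1,(Yt_n)^{-1}\}$. Now $t_1=(t_1/t_N)^{1/2}$. Moreover $Yt_n^2\geq1$, for otherwise the upper left $n\times n$ block of $B$ would vanish and the pair would be distinguished. So $(Yt_n)^{-1}\leq Y^{-1/2}$.
\end{proof}

\subsection{Step (C): Finishing the Proof}
Let $\Delta=2^{N-2}$. The hypothesis on $\alpha$ allows us to choose $\beta<1/18$ with $N\alpha/2<\beta\Delta$. Let $\eta=\eta(\beta,1)$ be as in Theorem~\ref{thm-det}, and put $\lambda=\eta/(6k)$ and $\varepsilon=\lambda/(4k)$.

Call an irreducible form $F\in\scr F$ of height at most $X^N$ \emph{regular} if:
\begin{itemize}
\item for even $N$, we have $|f_0|\geq X^{N-\varepsilon}$ and the roots of $F(x,1)$ are at least $X^{-\varepsilon}$ apart;
\item for odd $N$, the roots of $f$ are at least $X^{1-\varepsilon}$ apart.
\end{itemize}
The reducible forms lie in a thin set. For any other form that is not regular, the leading coefficient or the discriminant is smaller than its maximal order of magnitude by a factor $X^\varepsilon$. The set on which a fixed nonzero polynomial is at most $X^{-\varepsilon}$ occupies a proportion $O(X^{-c})$ of the unit cube, for some $c>0$. So the forms that are not regular make up a power-saving proportion, and we discard them.

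Let $F$ be regular, with a nontrivial solution $P$ satisfying $H(P)\leq X^{N\alpha}$. Let $(A,B)$ and $w$ be as in Proposition~\ref{prop-constr}, and note that the pair determines $F$. For even $N$, we have $a\leq X$ and $\theta_i\ll X^\varepsilon$. For odd $N$, we have $a=1$ and $\theta_i\ll X$. In both cases we may take $Y\asymp X^{1+\varepsilon}$ in Step (A), and~\eqref{eq-w} gives
\begin{equation}\label{eq-w2}
\|g^{-1}w\|^2\ll X^{2-N+(N+1)\varepsilon}H(P)\leq X^{-2}H(P).
\end{equation}
Let $t$ be the shape of the orbit.

\medskip
\noindent\emph{Case 1: $N$ is odd and the pair is distinguished.} The element $\gamma$ of Proposition~\ref{prop-constr}(b) is an irrational algebraic integer whose conjugates are $O((XH(P))^{1/2})$. It gives a point of $D_f(\BQ)$, different from $[1]$, of height $O(X^NH(P)^{1/2})=O(H^{1+\alpha/2})$. Since $N\geq7$, we have $1+\alpha/2<\Delta/20$. Apply Theorem~\ref{thm-det} to $D_f$ in the box $|c_i|\leq X^i$, with $R=H$, $\beta=1/20$, and $\sigma=N$. By Lemma~\ref{lem-generic}(b), there are $O(X^{k-c})$ possibilities for $f$, for some $c>0$.

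\medskip
\noindent\emph{Case 2: The pair is not as in Case 1, and $t_N/t_1>X^\lambda$.} By Lemmas~\ref{lem-unfold} and~\ref{lem-cusp}, the number of such orbits is
\[
\ll X^{k+k\varepsilon-\lambda/2}(\log X)^N=X^{k-\lambda/4}(\log X)^N.
\]

\noindent\emph{Case 3: $t_N/t_1\leq X^\lambda$.} Translate the pair and $w$ by $G(\BZ)$ so that $g\in t\Omega$, and put $R=X^{1+3\lambda}$. For large $X$, the coordinates of the pair, multiplied by $q$, are integers of absolute value at most $Yt_N^2\leq R$. By~\eqref{eq-w2}, the point $[w]\in D_{A,B}(\BQ)$ has height
\[
\ll t_NX^{-1}H(P)^{1/2}\leq X^{\lambda-1+N\alpha/2},
\]
so its height is at most $R^{\beta\Delta}$ for large $X$. By Lemma~\ref{lem-generic}(a) and Theorem~\ref{thm-det}, the number of pairs with such a point is $O(R^{k-\eta})=O(X^{k-\eta/2})$.

\medskip
Comparing these three bounds with~\eqref{eq-count} completes the proof of Theorem~\ref{thm-main}. \qed

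\section{Division by Powers of $2$ and the Proof of Theorem~\ref{thm-all}}\label{sec-all}

In this section, $N=2n+1\geq5$ and $e=N(N-1)/2$. We count forms with $H_\mu(F)\leq Z$, and we put $X=Z^{1+\mu}$. The number of these forms is
\begin{equation}\label{eq-count2}
\asymp X^kZ^{1-e}.
\end{equation}
The polynomial $f$ of~\eqref{eq-monic} satisfies $|c_i|\leq X^i$, and $(f_0,f)$ determines $F$. Multiplying $x$ by $f_0$ identifies the curve $y^2=F(x,1)$ with the curve $C\colon y^2=f(x)$. So it suffices to consider affine points of $C$ whose $x$-coordinate has height at most $X^{\alpha+1}$. By (H1), we may assume that $f$ is irreducible.

We embed $C$ in its Jacobian $J$ by sending the point at infinity to $0$, and we put $C_r=[2^r]^{-1}(C)\subset J$. This is a geometrically connected \'etale covering of $C$.

\subsection{Step (A): Highly Divisible Points}

\begin{proposition}\label{prop-deep}
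There exists $\eta_0>0$, depending only on $N$, with the following property. For every $\alpha>0$, there exists $r\geq1$ such that only $O_\alpha(X^{k-\eta_0})$ integral polynomials $f$ with $|c_i|\leq X^i$ admit an affine point $P\in C(\BQ)\cap2^rJ(\BQ)$ whose $x$-coordinate has height at most $X^{\alpha+1}$.
\end{proposition}

\begin{proof}
Embed the generic Jacobian over $L=\BQ(c_1,\dots,c_N)$ in projective space using a symmetric very ample line bundle, and spread out over a dense open subset of $\BA^N$. On its fibers, the logarithmic height $h$ and the N\'eron--Tate height $\hat h$ differ by $O(\log X)$, by the theorem of Silverman and Tate (see~\cite[Theorem~A]{Sil} or~\cite[Appendix~A]{DGH}). The embedding of $C$ is given by fixed rational functions of $x$, $y$, and the $c_i$, so $h(P)\ll_\alpha\log X$. If $P=2^rQ$, then $\hat h(Q)\leq\hat h(P)$. Hence $h(Q)\leq c\log X$, where $c$ depends on $N$ and $\alpha$ but \emph{not} on $r$.

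The curve $C_r$ has degree $\Delta=2^{r(2n-2)}\deg C$. Since $n\geq2$, we may choose $r$ with $\Delta/20>c$. A curve dominates only finitely many curves of genus at least $2$, so $C_r$ varies with $c_N$ by Lemma~\ref{lem-generic}(b). If an affine point of $C(L)$ were in $2J(L)$, its image $x-\vartheta$ under the $2$-descent map would be a square, contrary to the same lemma. So every point of $C_r(L)$ lies over the point at infinity, and $Q$ is not the specialization of such a point. Now apply Theorem~\ref{thm-det} to $C_r$ with $R=X^N$, $\beta=1/20$, and $\sigma=N$. The exponent $\eta(1/20,N)$ does not depend on $r$.
\end{proof}

We fix $\alpha$ and this value of $r$. If $P\notin2^rJ(\BQ)$, then $P=2^jQ$ for some $0\leq j<r$ and some $Q\in C_j(\BQ)$ that is not in $2J(\BQ)$. It remains to show, for each fixed $j<r$, that such a point $Q$ exists for $0\%$ of forms. The height of $P$ plays no further role.

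\subsection{Step (B): Conditions at Primes Dividing $f_0$}
For a prime $p\nmid2N$, let $\scr M_p$ be the set of monic $f\in\BZ_p[x]$ of degree $N$ such that $p^{1-N}f(px)$ has integral coefficients and its reduction $\bar f$ is separable of degree $2n$. For each possible $\bar f$, the corresponding subset of $\scr M_p$ has measure $p^{-e-N}$. If $p$ exactly divides $f_0$, and $F(x,1)$ is separable of degree $2n$ modulo $p$, then $f\in\scr M_p$.

\begin{lemma}\label{lem-local}
There exist a set $\scr P$ of primes of positive density and a constant $c>0$ such that the following holds for $p\in\scr P$. For at least $4cp^N$ polynomials $\bar f$, and all corresponding $f\in\scr M_p$, the set $C_j(\BQ_p)$ meets at most three quarters of the classes of $J(\BQ_p)/2J(\BQ_p)$.
\end{lemma}

\begin{proof}
Let $\bar J$ be the Jacobian of $\bar C\colon y^2=\bar f(x)$; it has dimension $n-1\geq1$. The bases of $\bar J[2^r]$ form a finite \'etale cover of the space of separable polynomials of degree $2n$. Choose a number field over which one of its geometric components is defined, and let $\scr P$ consist of the large primes that split completely in this field. By the Lang--Weil bound, all of $\bar J[2^r]$ is rational over $\BF_p$ for $\gg p^N$ polynomials $\bar f$. Take such an $\bar f$.

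The curve $C$ has an equation $y^2=px^N+a_1x^{N-1}+\cdots$ with $a_1$ a unit. At infinity, this reads $y^2=z(p+a_1z+\cdots)$, which has a node of thickness $2$. So the special fiber of the minimal regular model consists of $\bar C$ and a conic meeting it in two points. The point at infinity reduces to the conic.

Let $W=J(\BQ_p)$, and let $W^0\subset W$ be the subgroup reducing to the identity component of the N\'eron model. By~\cite[Chapter~9]{BLR}, the component group is $\BZ/2\BZ$, and the identity component of the special fiber is an extension of $\bar J$ by a torus. By the theorems of Hensel and Lang, restriction of line bundles to $\bar C$ gives a surjection $\pi\colon W^0\to\bar J(\BF_p)$. A point of $C(\BQ_p)$ that reduces to the conic lies in $\ker\pi$, while one that reduces to $\bar C$ lies outside $W^0$. Thus
\[
C(\BQ_p)\subset(W\smallsetminus W^0)\cup\ker\pi.
\]

Suppose that $j\geq1$. Then $2^jW\subset W^0$, so $C_j(\BQ_p)$ lies in the kernel of $\pi\circ2^j$. The image of this map contains $2^j\bar J(\BF_p)$, which has even order because $j<r$. So the kernel lies in a subgroup of index $2$ in $W$.

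Suppose that $j=0$. The set $W\smallsetminus W^0$ meets at most half of the classes of $W/2W$. The finite group $W/\ker\pi$ contains $(\BZ/2\BZ)^2$, so $\ker\pi$ meets at most a quarter of them.
\end{proof}

We now translate this condition to $V$. We identify a pair with its matrix $B$, and with the self-adjoint operator $T=A_0B$. We use the following results of Bhargava and Gross~\cite[\S\S4--5, 8, 11]{BG}; see~\cite[\S4]{Sw} for the version of (iii) without a condition on the trace.
\begin{itemize}
\item[(i)] For $L=\BQ$ or $\BQ_p$, the group $J(L)/2J(L)$ injects into the set of $G(L)$-orbits with invariant $f$, compatibly with localization. The class whose image under the map $x-\vartheta$ is $\delta\in K^\times/K^{\times2}$ is sent to multiplication by $\vartheta$ on $K$, with the form $\Tr(\delta\xi\xi'/f'(\vartheta))$. Only the zero class gives a distinguished orbit, and each stabilizer is isomorphic to $J(L)[2]$.
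\item[(ii)] For $f\in\BZ[x]$, each orbit coming from $J(\BQ)$ meets $q^{-1}V(\BZ)$, where $q=16N^2$. (Their result assumes that $c_1=0$ and $2^{4i}\mid c_i$; apply it to $16N^2T+16Nc_1$.)
\item[(iii)] For odd $p$, let $m_p(B)$ be the number of self-dual $\BZ_p$-lattices stable under $T$. If $\chi\geq0$ is a locally constant $G(\BQ_p)$-invariant function on $V(\BZ_p)$ supported on separable pairs, then
\[
\int_{V(\BZ_p)}\frac{\chi(B)}{m_p(B)}\,dB\leq\int_f\ \sum_B\frac{\chi(B)}{\#J(\BQ_p)[2]}\,df,
\]
where the sum is over the $G(\BQ_p)$-classes in $V(\BZ_p)$ with invariant $f$.
\end{itemize}

Fix a large number $p_0$. For $p\nmid2N$, let $\chi_p$ be the indicator function of those $B\in V(\BZ_p)$ whose invariant lies in $\scr M_p$ and whose orbit comes from $J(\BQ_p)$. If $p\in\scr P$ and $p\leq p_0$, we require in addition that the orbit come from $C_j(\BQ_p)$. Put $\phi_p=\chi_p/m_p$.

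\begin{lemma}\label{lem-period}
Each $\phi_p$ is locally constant, and for $p>p_0$ it is periodic modulo $p^{b}$, where $b$ depends only on $N$. Moreover, $\int\phi_p\leq p^{-e}$, and $\int\phi_p\leq(1-c)p^{-e}$ if $p\in\scr P$ and $p\leq p_0$.
\end{lemma}

\begin{proof}
Let $f\in\scr M_p$. Then $K=\BQ_p\times K'$ and $\vartheta=(\vartheta_0,p\theta)$, where $\vartheta_0\equiv-c_1\pmod p$ and $K'$ is a product of, say, $s$ unramified fields whose ring of integers is $\BZ_p[\theta]$. As $p$ is odd,
\begin{equation}\label{eq-size}
\#J(\BQ_p)/2J(\BQ_p)=\#J(\BQ_p)[2]=2^s.
\end{equation}

We first determine the image of $J(\BQ_p)$ in $K^\times/K^{\times2}$. Take an unramified extension of $\BQ_p$ of large prime degree. By Weil's bound, it contains integers $x'$ such that $x'-\theta$ is a unit with any prescribed quadratic characters in the $s$ factors. The value $f(px')$ is a square exactly when $c_1\operatorname{N}(x'-\theta)$ is. Summing the conjugates of the resulting points, we obtain all $2^{s-1}$ classes $(c_1,pu)$ with $u$ a unit and $c_1\operatorname{N}(u)$ a square. They generate a group of order $2^s$, which is the whole image by~\eqref{eq-size}. So the image depends only on the decomposition of $K$ and on $c_1$ modulo $p$.

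Next, let $T\in V(\BZ_p)$ have invariant $f$. Consider the map $(g,S)\mapsto gSg^{-1}$ from $G(\BZ_p)\times\BZ_p[T]$ to $V(\BZ_p)$. Its Jacobian determinant at $(1,T)$, computed using the basis $1,T,\dots,T^{N-1}$, is a fixed polynomial in $T$. By diagonalizing $T$, one sees that this polynomial is nonzero whenever $\operatorname{disc}f\neq0$, so it divides a constant times a power of $\operatorname{disc}f$. On $\scr M_p$, the discriminant has valuation $(N-1)(N-2)$. By Hensel's lemma, there exists $b>N$, depending only on $N$, such that every $T'\equiv T\pmod{p^b}$ is $G(\BZ_p)$-conjugate to some $S\in T+p^2\BZ_p[T]$.

By Nakayama's lemma $\BZ_p[S]=\BZ_p[T]$, so $m_p(T')=m_p(T)$. The invariant $f_S$ of $S$ lies in $\scr M_p$. The differences of the roots of $f$ have valuation at most $1$, so $f_S'(S)/f'(T)\equiv1\pmod p$. Hence $S$ and $T$ have the same class $\delta$, and the orbit of one comes from the Jacobian if and only if the orbit of the other does. This proves the periodicity for $p>p_0$.

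The additional condition at $p\leq p_0$ asks for a $\BQ_p$-point on the preimage of $C_j$ in the $2$-covering of $J$ defined by $T$. These preimages form a smooth proper family over the separable locus of $V$, so the condition is open and closed. Finally, the bounds on the integrals follow from (iii),~\eqref{eq-size}, and Lemma~\ref{lem-local}.
\end{proof}

\subsection{Step (C): Finishing the Proof}
We assume from now on that
\begin{equation}\label{eq-mu}
1+\mu>\max\{2b,\ 5e,\ e/\eta_0\},
\end{equation}
a condition that involves only $N$. For an integer $m$, let $\omega_0(m)$ be the number of primes $p\in\scr P$ with $p\leq p_0$ that divide $m$.

\begin{proposition}\label{prop-shallow}
Let $Z$ be large in terms of $r$ and $p_0$, and let $m\leq Z$ be squarefree and prime to $2N$. Consider the irreducible integral $f$ with $|c_i|\leq X^i$ such that $f\in\scr M_p$ for all $p\mid m$ and $C_j(\BQ)\not\subset2J(\BQ)$. Their number is
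\[
\ll_N X^km^{-e}(1-c)^{\omega_0(m)}+X^{k-1/5}.
\]
\end{proposition}

\begin{proof}
Put $\phi=\prod_{p\mid m}\phi_p$, regarded as a function on $q^{-1}V(\BZ)$. By (i) and (ii), each such $f$ is the invariant of a non-distinguished $B\in q^{-1}V(\BZ)$ with $\chi_p(B)=1$ for all $p\mid m$.

We may replace the standard lattice at each $p\mid m$ by any self-dual $T$-stable lattice. The result is unimodular of signature $(n+1,n)$, and hence isometric to the standard lattice. The stabilizer $J(\BQ)[2]$ is trivial, so we obtain $\prod_{p\mid m}m_p(B)$ distinct $G(\BZ)$-orbits in $q^{-1}V(\BZ)$ that are $G(\BQ)$-equivalent to $B$. The values of $\phi$ on these orbits sum to $1$. It therefore suffices to bound the sum of $\phi$ over the separable non-distinguished $G(\BZ)$-orbits with $|c_i|\leq X^i$.

The roots of $f$ are $O(X)$, so we may take $X\leq Y\ll X$ in \S\ref{sec-red}. Since $\phi\leq1$, Lemmas~\ref{lem-unfold} and~\ref{lem-cusp} show that the shapes with $t_N/t_1>X^{1/2}$ contribute $O(X^{k-1/5})$. For the other shapes, every side of $\scr B(t)$ contains at least $Yt_1^2\geq X^{1/2}$ lattice points. By Lemma~\ref{lem-period} and~\eqref{eq-mu}, this exceeds the period of $\phi$, which is $O_{r,p_0}(Z^b)$. So by Lemma~\ref{lem-unfold}, these shapes contribute
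\[
\ll\sum_{t\in\scr T}\frac{X^k}{\rho(t)}\prod_{p\mid m}\int\phi_p.
\]
The sum of $1/\rho(t)$ converges because $\rho(t)\geq1/t_1$. The proposition now follows from Lemma~\ref{lem-period}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-all}]
There are at most $2Z$ values of $f_0$. By~\eqref{eq-count2} and~\eqref{eq-mu}, the forms arising in Proposition~\ref{prop-deep} thus have density $0$.

Given $F$, let $m$ be the product of the primes $p\nmid2N$ such that $p$ exactly divides $f_0$ and $F(x,1)$ is separable of degree $2n$ modulo $p$. Write $|f_0|=dm$. Uniformly in $Z$, the proportion of forms with $p\mid d$ is $O(p^{-2})$, and the proportion with $p^l\mid d$ is $O(p^{-l})$. So given $\varepsilon>0$, there exists $d_0$ such that all but a proportion $\varepsilon$ of forms satisfy $d\leq d_0$ and $m\geq Z/d_0^2$.

Each $m$ then corresponds to at most $2d_0$ values of $f_0$. Sum the bound of Proposition~\ref{prop-shallow} over these $m$ and over $j<r$, and divide by~\eqref{eq-count2}. The term $X^{k-1/5}$ contributes $o(1)$ by~\eqref{eq-mu}. So the upper density of forms with a rational point outside $2^rJ(\BQ)$ is at most
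\[
\varepsilon+O_{N,r,d_0}\Bigl(\lim_{Z\to\infty}\frac1Z\sum_{m\leq Z}(1-c)^{\omega_0(m)}\Bigr)=\varepsilon+O_{N,r,d_0}\Bigl(\prod_{p\in\scr P,\ p\leq p_0}\Bigl(1-\frac cp\Bigr)\Bigr).
\]
The product tends to $0$ as $p_0\to\infty$, because $\scr P$ has positive density. Since $\varepsilon$ was arbitrary, the theorem follows.
\end{proof}

\end{document}
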